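\documentclass{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage{bm}
\usepackage{booktabs}
\usepackage{algorithm,algorithmicx}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{imptheorem}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\range}{range}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\condF}{\kappa_{\F}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Drow}{\mathcal{D}^{\mathrm{row}}}
\newcommand{\Dcol}{\mathcal{D}^{\mathrm{col}}}
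\allowdisplaybreaks

\title{A quantum-inspired solver for low-rank linear systems with optimal construction cost and near-optimal sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a classical algorithm for querying and sampling the solution $\bv{x}^*:=\bv{A}^+\bv{b}$ of a consistent linear system, given sample and query access to $\bv{A}$.
In $O(\condF^4/\varepsilon^2)$ time, where $\condF:=\|\bv{A}\|_\F\|\bv{A}^+\|$, it builds a representation of a vector $\bv{x}$ with $\|\bv{x}^*-\bv{x}\|<\varepsilon\|\bv{x}^*\|$.
Afterwards, each entry of $\bv{x}$ and each exact sample from the squared entries of $\bv{x}$ costs $\widetilde{O}(\condF^2)$.
The best previous bounds, due to [Chen, Kim, Ray, Chakrabarti, Herman, and Kumar; 2025], are $\widetilde{O}(\condF^4\kappa^2/\varepsilon^2)$ for construction and $\widetilde{O}(\condF^4\kappa^6)$ per sample, where $\kappa:=\|\bv{A}\|\|\bv{A}^+\|$.
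We also prove lower bounds, which show that our construction cost is optimal up to a constant and that our query and sample costs are optimal up to logarithmic factors.
The algorithm combines a recursively sketched Kaczmarz method with a new rejection sampler for linear combinations of vectors.
\end{abstract}

\section{Introduction}

We study the linear system
\begin{equation}\label{eqn:system}
\bv{A}\bv{x}=\bv{b},\qquad \bv{A}\in\mathbb{R}^{n\times d},\qquad \bv{0}\neq\bv{b}\in\range(\bv{A}),
\end{equation}
and its solution of least norm, $\bv{x}^*=\bv{A}^+\bv{b}$.
Two parameters govern the cost of iterative methods for \eqref{eqn:system}: the condition number $\kappa:=\|\bv{A}\|\|\bv{A}^+\|$ and the Demmel condition number $\condF:=\|\bv{A}\|_\F\|\bv{A}^+\|\geq\kappa$.

When rows can be drawn according to their squared norms, the randomized Kaczmarz method reaches relative error $\varepsilon$ in $O(\condF^2\log(1/\varepsilon))$ steps \cite{SV09}.
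This count involves neither $\kappa$ nor the dimensions, but each step reads a whole row.
Quantum-inspired solvers avoid reading whole rows by sampling columns too, and they return only an implicit description of the solution.
So far, the price of doing so has included extra powers of $\kappa$.
We show that these powers are unnecessary, and we determine the costs that remain.

\paragraph{Notation.}
We write $\bv{x}[c]$ for the $c$-th entry of a vector, $\bv{e}_c$ for a standard basis vector, and $\bv{a}_r:=\bv{A}^\T\bv{e}_r$ for the $r$-th row of $\bv{A}$.
Unmarked norms are Euclidean or spectral, $\|\cdot\|_\F$ is the Frobenius norm, and $\preceq$ is the semidefinite order.
For $\bv{x}\neq\bv{0}$, the distribution $\mathcal{D}_{\bv{x}}$ gives index $c$ probability $\bv{x}[c]^2/\|\bv{x}\|^2$.
Each ``$\const$'' is a positive absolute constant, and $\widetilde{O}(\cdot)$ suppresses logarithmic factors.

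\subsection{Access model and goal}

We use the problem and the model of \cite{CKR25}.

\begin{problem}\label{problem:main}
Build a representation of a vector $\bv{x}$ with $\|\bv{x}^*-\bv{x}\|<\varepsilon\|\bv{x}^*\|$ that supports two operations: \emph{query}, which returns $\bv{x}[\ell]$ for a given $\ell$, and \emph{sample}, which returns a draw from $\mathcal{D}_{\bv{x}}$.
\end{problem}

This is the classical counterpart of preparing a quantum state proportional to $\bv{x}^*$, as in \cite{HHL09}.
A method for it has three costs: the one-time cost of construction, the cost per query, and the cost per sample.

\begin{assumption}[Sample and query access]\label{asm:access}
Each of the following has unit cost:
\begin{itemize}
\item reading an entry of $\bv{A}$ or $\bv{b}$, or the norm of a row or column of $\bv{A}$;
\item drawing a row index from $\Drow$, which gives $r$ probability $p_r:=\|\bv{a}_r\|^2/\|\bv{A}\|_\F^2$;
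\item drawing a column index from $\Dcol$, which gives $c$ probability $q_c:=\|\bv{A}\bv{e}_c\|^2/\|\bv{A}\|_\F^2$;
\item drawing a column index from $\mathcal{D}_{\bv{a}_r}$, for a given nonzero row $r$.
\end{itemize}
\end{assumption}

As in \cite{CKR25}, arithmetic is exact and has unit cost, and $\|\bv{A}\|_\F$ and $\condF$ are known.
An upper bound on $\condF$ may be used in its place throughout.
We do not need to know $\|\bv{A}\|$.

\subsubsection{Sampling from a compressed representation}

Our representation is a list $\Y=((r_1,y_1),\ldots,(r_s,y_s))$ of row indices and coefficients.
A row may occur more than once, and repeated rows are not merged.
Define
\begin{equation}\label{eqn:list}
\bv{x}(\Y):=\sum_{t=1}^s y_t\bv{a}_{r_t},\qquad
Z(\Y):=\sum_{t=1}^s y_t^2\|\bv{a}_{r_t}\|^2,\qquad
\phi(\Y):=\frac{s\,Z(\Y)}{\|\bv{x}(\Y)\|^2}.
\end{equation}
A query to $\bv{x}(\Y)$ costs $O(s)$.
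The standard way to sample is the rejection method of Tang \cite[Proposition 4.3]{Tan19}.
It makes $\phi(\Y)$ attempts on average and spends $O(s)$ on each, for a total of $O(s\,\phi(\Y))$.
We replace this product by what is nearly a sum.

\begin{theorem}\label{thm:sampler}
Let $\Y$ be any list of length $s$ with $\bv{x}=\bv{x}(\Y)\neq\bv{0}$.
Under Assumption~\ref{asm:access}, Algorithm~\ref{alg:sample} returns an exact sample from $\mathcal{D}_{\bv{x}}$ at expected cost $O(s+\phi(\Y)\log(2s))$.
\end{theorem}

Theorem~\ref{thm:sampler} does not depend on how $\Y$ was produced, so it also applies to other dequantized algorithms that output a linear combination of rows.

\subsection{Past work}

Problem~\ref{problem:main} belongs to the dequantization program begun in \cite{Tan19} and developed in \cite{CGL22}.
Gily\'en, Song, and Tang \cite{GST22} use stochastic gradient descent on a sparse dual vector, with construction cost $\widetilde{O}(\condF^6\kappa^2/\varepsilon^4)$.
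Chepurko, Clarkson, Horesh, Lin, and Woodruff \cite{CCH22} solve a subsampled problem in time $\widetilde{O}(\condF^4\kappa^2\log(d)/\varepsilon^4)$, with an error bound that has further problem-dependent factors.
Bakshi and Tang \cite{BT24} obtain a dependence of $\condF^4/\varepsilon^2$ times a larger power of $\kappa$.
These three works also cover problems more general than \eqref{eqn:system}.

Shao and Montanaro \cite{SM22} introduced the use of the Kaczmarz method with sampled columns.
The 2023 revision of their paper states costs of $\widetilde{O}(\condF^4\kappa^2/\varepsilon^2)$ for construction and $\widetilde{O}(\condF^4\kappa^2)$ per sample, but \cite{CKR25} identifies gaps in both arguments.
The closest work to ours is that of Chen, Kim, Ray, Chakrabarti, Herman, and Kumar \cite{CKR25}.
By sharing one set of columns among a batch of rows, they obtain $\widetilde{O}(\condF^4\kappa^2/\varepsilon^2)$ construction, $\widetilde{O}(\condF^2)$ query, and $\widetilde{O}(\condF^4\kappa^6)$ sample cost.
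These are the best established rates that we know of.

As for lower bounds, Mande and Shao \cite{MS25} show that $\widetilde{\Omega}(\condF^2)$ accesses are needed to produce a sample.
Chakrabarti, Herman, Kim, and Ozgul \cite{CHKO26} recently raised this to $\Omega(\condF^4/\log\condF)$, for constant $\kappa$ and small constant error.
Both results count the construction together with the first sample.
They do not determine the dependence on $\kappa$ or $\varepsilon$, nor the cost of a sample once the construction is complete.
This leaves the following.

\begin{quote}
\textbf{Question:}~\textit{What are the optimal construction, query, and sample costs for Problem~\ref{problem:main}? In particular, must they depend on $\kappa$, and must every sample pay the fourth power of $\condF$?}
\end{quote}

\subsection{Main result and technical overview}\label{sec:results}

We answer this question up to a constant for construction, and up to logarithms for the other two costs.

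\begin{theorem}\label{thm:main}
Let $0<\varepsilon\leq1/2$.
Under Assumption~\ref{asm:access}, Algorithm~\ref{alg:main} with the parameters \eqref{eqn:params} runs in $O(\condF^4/\varepsilon^2)$ time.
It returns a list representing a vector $\bv{x}$ whose entries can be queried in $O(\condF^2\log(1/\varepsilon))$ time.
With probability at least $9/10$, both of the following hold: $\|\bv{x}^*-\bv{x}\|<\varepsilon\|\bv{x}^*\|$, and Algorithm~\ref{alg:sample} samples from $\mathcal{D}_{\bv{x}}$ in $O(\condF^2\log(1/\varepsilon)\log(\condF/\varepsilon))$ expected time.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
& construction & query & sample\\
\midrule
\cite{CKR25} & $\widetilde{O}(\condF^4\kappa^2/\varepsilon^2)$ & $\widetilde{O}(\condF^2)$ & $\widetilde{O}(\condF^4\kappa^6)$\\
Theorem~\ref{thm:main} & $O(\condF^4/\varepsilon^2)$ & $\widetilde{O}(\condF^2)$ & $\widetilde{O}(\condF^2)$\\
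Theorem~\ref{thm:lower} & $\Omega(\condF^4/\varepsilon^2)$ & $\Omega(\condF^2)$ & $\Omega(\condF^2)$\\
\bottomrule
\end{tabular}
\caption{Costs for Problem~\ref{problem:main}. The first lower bound counts the construction plus one query. The other two hold after any construction whose cost is independent of the dimensions.}
\end{table}

\begin{algorithm}[ht]
\caption{Recursively sketched Kaczmarz method with refinement}\label{alg:main}
\begin{algorithmic}[1]
\Require access to $\bv{A}$ and $\bv{b}$; parameters $H,m,J,C_h,C_{i,j}$
\For{$j=1,\ldots,J$}
\State $\widehat{\bm{\Delta}}_i\gets\textsc{Sketch}(\Y_i,C_{i,j})$ for each $i<j$
\State draw $r_1,\ldots,r_m$ independently from $\Drow$
\State $\beta_t\gets\bv{b}[r_t]-\sum_{i<j}\bv{a}_{r_t}^\T\widehat{\bm{\Delta}}_i$ for $t=1,\ldots,m$
\State $\Y_j\gets\textsc{Sweep}(H,(r_t,\beta_t)_{t=1}^m)$
\EndFor
\Ensure the concatenation $\Y$ of $\Y_1,\ldots,\Y_J$
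\Statex
\Procedure{Sketch}{$\Y,C$}
\State draw fresh indices $c_1,\ldots,c_C$ independently from $\Dcol$
\State \Return $\frac1C\sum_{i=1}^C q_{c_i}^{-1}\,\bv{x}(\Y)[c_i]\,\bv{e}_{c_i}$, stored as $C$ index--value pairs
\EndProcedure
\Statex
\Procedure{Sweep}{$h,(r_t,\beta_t)_{t=1}^{2^h}$}
\If{$h=0$} \Return the one-term list $((r_1,\beta_1/\|\bv{a}_{r_1}\|^2))$
\EndIf
\State $\Y'\gets\textsc{Sweep}(h-1,\text{first half of the pairs})$
\State $\widehat{\bv{x}}\gets\textsc{Sketch}(\Y',C_{h-1})$
\State $\beta_t\gets\beta_t-\bv{a}_{r_t}^\T\widehat{\bv{x}}$ for each $t$ in the second half
\State $\Y''\gets\textsc{Sweep}(h-1,\text{second half of the pairs})$
\State \Return the concatenation of $\Y'$ and $\Y''$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The dual representation and the column sketch come from \cite{GST22,SM22,CKR25}.
What changes is when the sketches are taken and how large they are.
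In \cite{CKR25}, each of $\widetilde{O}(\kappa^2)$ iterations evaluates the entire iterate at a fresh set of $O(\condF^2/\varepsilon^2)$ columns, and this repetition causes the factor $\kappa^2$.
We arrange the Kaczmarz steps in a binary tree, as in recursive forward substitution.
The left subtree of each node passes a single sketch of its total update to the right subtree.
An error in this sketch enters only the equations in that right subtree, so low nodes can use few columns.

The outer loop is iterative refinement.
A recursive form of sketched refinement appears in \cite{XL24}, where the aim is numerical stability.
Balancing sample sizes across levels is the principle of multilevel Monte Carlo \cite{Gil08}.

\paragraph{Construction.}
Let $\theta:=9/10$ and set
\begin{equation}\label{eqn:params}
\begin{gathered}
H=\lceil\log_2\condF^2\rceil,\qquad m=2^H,\qquad J=\lceil\log_{1/\theta}(20/\varepsilon^2)\rceil,\\
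C_h=\bigl\lceil80\sqrt{2^hm}\,\bigr\rceil,\qquad C_{i,j}=\bigl\lceil160\,i^2\theta^{i-j}m\bigr\rceil.
\end{gathered}
\end{equation}
We have not tried to optimize the constants.

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg:main} with the parameters \eqref{eqn:params} costs $O(\condF^4/\varepsilon^2)$, and its output has length $mJ=O(\condF^2\log(1/\varepsilon))$.
\end{lemma}

\begin{proof}
Sketching a list of length $s$ with $C$ columns costs $O(sC)$, and the inner product of a row with the sketch costs $O(C)$.
A call to \textsc{Sweep} at height $h+1$ therefore costs $O(2^hC_h)$, apart from its two recursive calls.
Each round has $m/2^{h+1}$ such calls, so its sweep costs $O(m+m\sum_{h<H}C_h)=O(m^2)$.
Forming the values $\beta_t$ in round $j$ costs $O(m+m\sum_{i<j}C_{i,j})=O(m^2\theta^{-j})$, because $\sum_i i^2\theta^i$ converges.
The sum over $j\leq J$ is $O(m^2\theta^{-J})=O(\condF^4/\varepsilon^2)$.
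Each round adds $m$ terms to the list.
\end{proof}

\paragraph{Accuracy.}
An exact Kaczmarz step is an orthogonal projection, so the squared error drops by exactly the squared length of the step.
In Section~\ref{sec:accuracy} we show that a fixed fraction of this drop survives the sketching.
One inequality then controls both the error and the size of the coefficients.

\begin{theorem}\label{thm:accuracy}
The output $\Y$ of Algorithm~\ref{alg:main} with the parameters \eqref{eqn:params} satisfies
\[
\E\bigl[\|\bv{x}^*-\bv{x}(\Y)\|^2\bigr]\leq\frac{\varepsilon^2}{20}\|\bv{x}^*\|^2
\qquad\text{and}\qquad
\E[Z(\Y)]\leq36\|\bv{x}^*\|^2.
\]
\end{theorem}

\paragraph{Querying and sampling.}
The bound on $Z(\Y)$ gives $\phi(\Y)=O(s)$ with good probability.
Tang's sampler would then cost $O(s^2)=\widetilde{O}(\condF^4)$.
Our sampler makes about as many attempts, but it adds up the terms of a proposed entry in blocks of doubling size, and it may reject after each block.
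Most attempts end after reading very few terms.
Section~\ref{sec:sampling} gives the details.

\paragraph{Lower bounds.}
For the lower bounds we count only accesses to the input.
A \emph{solver with costs $(T_{\mathrm{c}},T_{\mathrm{q}},T_{\mathrm{s}})$} for a class of systems has three routines, which behave as follows on every system in the class.
The randomized construction makes at most $T_{\mathrm{c}}$ accesses, and its output, together with the input, determines a vector $\bv{x}$.
The query routine returns any requested entry of $\bv{x}$ with at most $T_{\mathrm{q}}$ accesses.
With probability at least $9/10$ over the construction, $\|\bv{x}^*-\bv{x}\|\leq\varepsilon\|\bv{x}^*\|$ and the sampling routine draws from $\mathcal{D}_{\bv{x}}$ with at most $T_{\mathrm{s}}$ accesses in expectation.
The representation need not be a list of rows.

\begin{theorem}\label{thm:lower}
There are absolute constants $k_0$ and $\varepsilon_0>0$ such that the following holds for every integer $k\geq k_0$ and every $0<\varepsilon\leq\varepsilon_0$.
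Any solver with finite costs $(T_{\mathrm{c}},T_{\mathrm{q}},T_{\mathrm{s}})$ for the class of all systems \eqref{eqn:system}, of any dimensions, with $\kappa\leq2$ and $\condF^2\leq2k$, satisfies
\[
T_{\mathrm{c}}+T_{\mathrm{q}}\geq\const\cdot\frac{k^2}{\varepsilon^2},\qquad
T_{\mathrm{q}}\geq\const\cdot k,\qquad
T_{\mathrm{s}}\geq\const\cdot k.
\]
\end{theorem}

The hard inputs, analyzed in Section~\ref{sec:lower}, are wide matrices of random signs.
The family in \cite{CHKO26} also hides signs in entries of known magnitude, and it also has solution entries that depend on all of the signs.
Our first bound adds the factor $\varepsilon^{-2}$ and loses no logarithm.
It concerns queries, whereas theirs concerns a single sample, so neither implies the other.

\paragraph{Putting it together.}
We can now prove Theorem~\ref{thm:main}.
Lemma~\ref{lem:cost} gives the construction and query costs.
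By Theorem~\ref{thm:accuracy}, Markov's inequality, and a union bound, with probability at least $9/10$ we have both $\|\bv{x}^*-\bv{x}\|<\varepsilon\|\bv{x}^*\|$ and $Z(\Y)\leq720\|\bv{x}^*\|^2$.
On this event $\|\bv{x}\|\geq\|\bv{x}^*\|/2$, so $\phi(\Y)\leq2880\,s$ with $s=mJ$.
By Theorem~\ref{thm:sampler}, a sample then costs $O(s\log(2s))=O(\condF^2\log(1/\varepsilon)\log(\condF/\varepsilon))$ in expectation. \qed

\section{Analysis}

We prove Theorems~\ref{thm:accuracy}, \ref{thm:sampler}, and~\ref{thm:lower} in that order.
Routine calculations are collected in Appendix~\ref{sec:deferred}.

\subsection{Analysis of accuracy}\label{sec:accuracy}

Define
\[
\bv{W}:=\frac{\bv{A}^\T\bv{A}}{\|\bv{A}\|_\F^2},\qquad
\bv{N}_h:=(\bv{I}-\bv{W})^{2^h},\qquad
\bv{P}_r:=\frac{\bv{a}_r\bv{a}_r^\T}{\|\bv{a}_r\|^2}.
\]
The nonzero eigenvalues of $\bv{W}$ lie in $[\condF^{-2},1]$, its diagonal entries are the $q_c$, and $\E[\bv{P}_r]=\bv{W}$ for $r\sim\Drow$.
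Also $\bv{0}\preceq\bv{N}_h\preceq\bv{I}$ and $\bv{N}_{h+1}=\bv{N}_h^2$, and Bernoulli's inequality gives $\bv{I}-\bv{N}_h\preceq2^h\bv{W}$.

Suppose \textsc{Sweep} is called at height $h$ with independent rows $r_t\sim\Drow$ and with $\beta_t=\bv{a}_{r_t}^\T\bv{w}$ for some $\bv{w}\in\mathbb{R}^d$.
The row and column indices used in the call are drawn without reference to $\bv{w}$.
Once they are fixed, every output coefficient $y_t$ is a linear function of $\bv{w}$.
Hence there are random matrices $\bv{K}_h$ and $\bv{D}_h$, depending only on those indices, such that the output list $\Y$ satisfies
\[
\bv{x}(\Y)=\bv{K}_h\bv{w},\qquad Z(\Y)=\|\bv{D}_h\bv{w}\|^2.
\]
The $t$-th entry of $\bv{D}_h\bv{w}$ is $y_t\|\bv{a}_{r_t}\|$, and $\bv{K}_h\bv{w}$ always lies in $\range(\bv{A}^\T)$.

At height zero, $\bv{K}_0=\bv{P}_r$ and $\|\bv{D}_0\bv{w}\|=\|\bv{P}_r\bv{w}\|$.
At height $h+1$, let $\bv{x}=\bv{K}_h\bv{w}$ be the result of the first recursive call and let $\widehat{\bv{x}}$ be its sketch with $C_h$ columns.
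The second call receives the values $\bv{a}_{r_t}^\T(\bv{w}-\widehat{\bv{x}})$.
Therefore
\begin{equation}\label{eqn:recurrence}
\bv{K}_{h+1}\bv{w}=\bv{x}+\bv{K}_h'(\bv{w}-\widehat{\bv{x}}),\qquad
\|\bv{D}_{h+1}\bv{w}\|^2=\|\bv{D}_h\bv{w}\|^2+\|\bv{D}_h'(\bv{w}-\widehat{\bv{x}})\|^2,
\end{equation}
where $(\bv{K}_h',\bv{D}_h')$ is a copy of $(\bv{K}_h,\bv{D}_h)$ that is independent of the first call and of the sketch.
All random variables in this subsection take finitely many values.

\subsubsection{Preliminary lemmas}

The first two lemmas are proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:sketch}
Let $\widehat{\bv{x}}$ be a sketch, with $C$ columns, of a fixed $\bv{x}\in\range(\bv{A}^\T)$.
Then $\E[\widehat{\bv{x}}]=\bv{x}$ and $\E[(\widehat{\bv{x}}-\bv{x})^\T\bv{W}(\widehat{\bv{x}}-\bv{x})]\leq\|\bv{x}\|^2/C$.
\end{lemma}

\begin{lemma}\label{lem:mean}
For $0\leq h\leq H$, $\E[\bv{K}_h]=\bv{I}-\bv{N}_h$.
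\end{lemma}

The next lemma is the core of the analysis.
It bounds the progress of a sweep that aims at $\bv{u}$ but is given a noisy version of $\bv{u}$.
Set
\[
\gamma_h:=\frac38-\sum_{i<h}\frac{2^{i+2}}{C_i}.
\]
By \eqref{eqn:params}, $\sum_{i<H}2^{i+2}/C_i\leq\frac1{20}\sum_{i<H}2^{(i-H)/2}<\frac{1}{20(\sqrt2-1)}<\frac18$.
Thus $\gamma_h\geq1/4$ for all $h\leq H$.

\begin{lemma}\label{lem:sweep}
Let $0\leq h\leq H$.
Let $(\bv{u},\bm{\xi})$ be a pair of random vectors in $\mathbb{R}^d$, independent of $(\bv{K}_h,\bv{D}_h)$, with $\E[\bm{\xi}\mid\bv{u}]=\bv{0}$.
Then
\begin{equation}\label{eqn:noisy}
\E\Bigl[\|\bv{u}-\bv{K}_h(\bv{u}-\bm{\xi})\|^2+\tfrac14\|\bv{D}_h(\bv{u}-\bm{\xi})\|^2\Bigr]
\leq\E\Bigl[\|\bv{u}\|^2-\gamma_h\bv{u}^\T(\bv{I}-\bv{N}_h^2)\bv{u}+2^{h+1}\bm{\xi}^\T\bv{W}\bm{\xi}\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $h$, passing through the noiseless statement
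\begin{equation}\label{eqn:clean}
\E\Bigl[\|\bv{w}-\bv{K}_h\bv{w}\|^2+\tfrac14\|\bv{D}_h\bv{w}\|^2\Bigr]
\leq\|\bv{w}\|^2-\gamma_h\bv{w}^\T(\bv{I}-\bv{N}_h^2)\bv{w}
\qquad\text{for all }\bv{w}\in\mathbb{R}^d.
\end{equation}

\paragraph{Base case.}
Since $\bv{P}_r$ is an orthogonal projector, the left side of \eqref{eqn:clean} at $h=0$ equals
\[
\E\bigl[\|\bv{w}\|^2-\tfrac34\|\bv{P}_r\bv{w}\|^2\bigr]=\|\bv{w}\|^2-\tfrac34\bv{w}^\T\bv{W}\bv{w}.
\]
As $\bv{I}-\bv{N}_0^2\preceq2\bv{W}$ and $\gamma_0=3/8$, this proves \eqref{eqn:clean} for $h=0$.

\paragraph{Adding noise.}
Assume \eqref{eqn:clean} at height $h$.
We have $\|\bv{K}_h\bv{w}\|^2=\|\bv{w}-\bv{K}_h\bv{w}\|^2-\|\bv{w}\|^2+2\bv{w}^\T\bv{K}_h\bv{w}$, and the right side of \eqref{eqn:clean} is at most $\|\bv{w}\|^2$.
With Lemma~\ref{lem:mean}, this gives, for all $\bv{w}\in\mathbb{R}^d$,
\begin{equation}\label{eqn:gain}
\E\Bigl[\|\bv{K}_h\bv{w}\|^2+\tfrac14\|\bv{D}_h\bv{w}\|^2\Bigr]
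\leq2\bv{w}^\T(\bv{I}-\bv{N}_h)\bv{w}\leq2^{h+1}\bv{w}^\T\bv{W}\bv{w}.
\end{equation}
Now expand the squares on the left of \eqref{eqn:noisy}.
The terms linear in $\bm{\xi}$ have mean zero, because $\E[\bm{\xi}\mid\bv{u},\bv{K}_h,\bv{D}_h]=\bv{0}$.
What remains is
\[
\E\Bigl[\|\bv{u}-\bv{K}_h\bv{u}\|^2+\tfrac14\|\bv{D}_h\bv{u}\|^2\Bigr]
+\E\Bigl[\|\bv{K}_h\bm{\xi}\|^2+\tfrac14\|\bv{D}_h\bm{\xi}\|^2\Bigr].
\]
Condition on $(\bv{u},\bm{\xi})$, and apply \eqref{eqn:clean} to the first term and \eqref{eqn:gain} to the second.
This proves \eqref{eqn:noisy} at height $h$.

\paragraph{Moving up one level.}
Let $h<H$, and assume \eqref{eqn:noisy}, \eqref{eqn:clean}, and \eqref{eqn:gain} at height $h$.
Fix $\bv{w}$ and abbreviate $\bv{N}=\bv{N}_h$.
In \eqref{eqn:recurrence}, put $\bv{u}=\bv{w}-\bv{x}$ and $\bm{\xi}=\widehat{\bv{x}}-\bv{x}$.
Then $\bv{w}-\widehat{\bv{x}}=\bv{u}-\bm{\xi}$ and $\bv{w}-\bv{K}_{h+1}\bv{w}=\bv{u}-\bv{K}_h'(\bv{u}-\bm{\xi})$.
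By Lemma~\ref{lem:sketch}, $\E[\bm{\xi}\mid\bv{u}]=\bv{0}$ and $\E[\bm{\xi}^\T\bv{W}\bm{\xi}]\leq\E[\|\bv{x}\|^2]/C_h$.
Applying \eqref{eqn:noisy} to $(\bv{K}_h',\bv{D}_h')$ bounds the left side of \eqref{eqn:clean} at height $h+1$ by
\[
\underbrace{\E\Bigl[\|\bv{u}\|^2+\tfrac14\|\bv{D}_h\bv{w}\|^2\Bigr]}_{\text{(a)}}
-\gamma_h\underbrace{\E\bigl[\bv{u}^\T(\bv{I}-\bv{N}^2)\bv{u}\bigr]}_{\text{(b)}}
+\frac{2^{h+1}}{C_h}\underbrace{\E\bigl[\|\bv{x}\|^2\bigr]}_{\text{(c)}}.
\]
By \eqref{eqn:clean}, (a) is at most $\|\bv{w}\|^2-\gamma_h\bv{w}^\T(\bv{I}-\bv{N}^2)\bv{w}$.
By Lemma~\ref{lem:mean}, $\E[\bv{u}]=\bv{N}\bv{w}$, so Jensen's inequality shows that (b) is at least $\bv{w}^\T(\bv{N}^2-\bv{N}^4)\bv{w}$.
By \eqref{eqn:gain}, (c) is at most $2\bv{w}^\T(\bv{I}-\bv{N})\bv{w}\leq2\bv{w}^\T(\bv{I}-\bv{N}^4)\bv{w}$.
The whole expression is therefore at most
\[
\|\bv{w}\|^2-\Bigl(\gamma_h-\frac{2^{h+2}}{C_h}\Bigr)\bv{w}^\T(\bv{I}-\bv{N}^4)\bv{w}
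=\|\bv{w}\|^2-\gamma_{h+1}\bv{w}^\T(\bv{I}-\bv{N}_{h+1}^2)\bv{w}.
\]
This is \eqref{eqn:clean} at height $h+1$.
\end{proof}

\subsubsection{Main bound}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
Let $\bm{\Delta}_j:=\bv{x}(\Y_j)$, and let $\bv{u}_j:=\bv{x}^*-\sum_{i\leq j}\bm{\Delta}_i\in\range(\bv{A}^\T)$ be the error after round $j$.
We show by induction that, for $1\leq j\leq J$,
\begin{equation}\label{eqn:outer}
\E\bigl[\|\bv{u}_j\|^2+\tfrac14Z(\Y_j)\bigr]\leq\theta^j\|\bv{x}^*\|^2.
\end{equation}
Note that $\|\bv{u}_0\|^2=\|\bv{x}^*\|^2$.

In round $j$, let $\bm{\xi}_j:=\sum_{i<j}(\widehat{\bm{\Delta}}_i-\bm{\Delta}_i)$.
Since $\bv{b}=\bv{A}\bv{x}^*$, the sweep receives $\beta_t=\bv{a}_{r_t}^\T(\bv{u}_{j-1}-\bm{\xi}_j)$.
Hence
\[
\bv{u}_j=\bv{u}_{j-1}-\bv{K}_H(\bv{u}_{j-1}-\bm{\xi}_j),\qquad
Z(\Y_j)=\|\bv{D}_H(\bv{u}_{j-1}-\bm{\xi}_j)\|^2,
\]
where $(\bv{K}_H,\bv{D}_H)$ is independent of $(\bv{u}_{j-1},\bm{\xi}_j)$.

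Given the earlier rounds, the summands of $\bm{\xi}_j$ are independent and have mean zero.
By the inductive hypothesis, for $i<j$,
\[
\E[\|\bm{\Delta}_i\|^2]\leq2\E[\|\bv{u}_{i-1}\|^2]+2\E[\|\bv{u}_i\|^2]\leq4\theta^{i-1}\|\bv{x}^*\|^2.
\]
Lemma~\ref{lem:sketch} and \eqref{eqn:params} then give
\begin{equation}\label{eqn:outer_noise}
2m\,\E[\bm{\xi}_j^\T\bv{W}\bm{\xi}_j]
\leq2m\sum_{i<j}\frac{4\theta^{i-1}\|\bv{x}^*\|^2}{160\,i^2\theta^{i-j}m}
\leq\frac{\theta^{j-1}}{10}\|\bv{x}^*\|^2,
\end{equation}
where we used $\sum_i i^{-2}<2$.

For $\bv{u}\in\range(\bv{A}^\T)$ we have $\bv{u}^\T\bv{N}_H^2\bv{u}\leq(1-\condF^{-2})^{2m}\|\bv{u}\|^2\leq e^{-2}\|\bv{u}\|^2$, because $m\geq\condF^2$.
Moreover $\gamma_H(1-e^{-2})\geq1/5$.
Lemma~\ref{lem:sweep} and \eqref{eqn:outer_noise} therefore yield
\[
\E\bigl[\|\bv{u}_j\|^2+\tfrac14Z(\Y_j)\bigr]
\leq\tfrac45\E[\|\bv{u}_{j-1}\|^2]+\tfrac1{10}\theta^{j-1}\|\bv{x}^*\|^2
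\leq\theta^j\|\bv{x}^*\|^2.
\]
This proves \eqref{eqn:outer}.
The error bound follows from $\theta^J\leq\varepsilon^2/20$.
Finally, $\E[Z(\Y)]=\sum_j\E[Z(\Y_j)]\leq4\sum_{j\geq1}\theta^j\|\bv{x}^*\|^2=36\|\bv{x}^*\|^2$.
\end{proof}

\subsection{Analysis of sampling}\label{sec:sampling}

Fix a list $\Y$ of length $s$, and write $\bv{z}_t:=y_t\bv{a}_{r_t}$, $\bv{x}:=\bv{x}(\Y)$, and $Z:=Z(\Y)$.
Pad the list with zero vectors to length $2^L$, where $L\geq1$ and $s\leq2^L\leq2s$.
Place the terms at the leaves of a complete binary tree.
For a node $I$, let $\bv{x}_I$ be the sum of the $\bv{z}_t$ below $I$.
Leaves have height zero, and we define
\[
V_h:=\sum_{I\text{ of height }h}\|\bv{x}_I\|^2.
\]
In particular $V_0=Z$ and $V_L=\|\bv{x}\|^2$.
The algorithm never computes the $V_h$ for $h>0$.

\begin{algorithm}[ht]
\caption{Sampling from a linear combination by staged rejection}\label{alg:sample}
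\begin{algorithmic}[1]
\Require a list $\Y$ with $\bv{x}(\Y)\neq\bv{0}$; access to $\bv{A}$
\State assign the $2^L$ terms to the leaves in uniformly random order
\State draw $t$ with probability $\|\bv{z}_t\|^2/Z$, and then $c\sim\mathcal{D}_{\bv{a}_{r_t}}$ \label{line:attempt}
\State $I\gets$ the leaf holding $\bv{z}_t$; \quad $u\gets\bv{z}_t[c]$
\While{$I$ is not the root}
\State compute $v\gets\bv{x}_{I'}[c]$, where $I'$ is the sibling of $I$
\State with probability $1-\frac{(u+v)^2}{2(u^2+v^2)}$, abandon this attempt and go to line~\ref{line:attempt}
\State $u\gets u+v$; \quad $I\gets$ the parent of $I$
\EndWhile
\Ensure $c$
\end{algorithmic}
\end{algorithm}

The rejection probability is well defined: $(u+v)^2\leq2(u^2+v^2)$, and $u\neq0$ at every node that an attempt reaches.
For two terms, the procedure is that of \cite{Tan19}.

\subsubsection{Preliminary lemmas}

\begin{lemma}\label{lem:reach}
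Fix the order of the leaves.
For a node $I$ of height $h$ and a column $c$, the probability that an attempt proposes $c$ and reaches $I$ is $\bv{x}_I[c]^2/(2^hZ)$.
\end{lemma}

\begin{proof}
For the leaf holding $\bv{z}_t\neq\bv{0}$, the probability is $(\|\bv{z}_t\|^2/Z)\cdot(\bv{z}_t[c]^2/\|\bv{z}_t\|^2)$, as claimed.
Leaves holding $\bv{0}$ are never reached.

Now let $I$ have height $h\geq1$ and children $I_1,I_2$, and put $u_i=\bv{x}_{I_i}[c]$.
An attempt reaches at most one of the children.
By induction, it proposes $c$ and reaches one of them with probability $(u_1^2+u_2^2)/(2^{h-1}Z)$.
If this is zero, then so is $\bv{x}_I[c]$.
Otherwise, from either child the attempt moves up with probability $(u_1+u_2)^2/(2(u_1^2+u_2^2))$.
The product of the two probabilities is $(u_1+u_2)^2/(2^hZ)$.
\end{proof}

\begin{lemma}\label{lem:shuffle}
For a uniformly random order of the leaves, $\E[V_h]\leq Z+2^{h-L}\|\bv{x}\|^2$.
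\end{lemma}

\begin{proof}
Two distinct terms lie below the same node of height $h$ with probability $\pi_h=(2^h-1)/(2^L-1)\leq2^{h-L}$.
Since $\sum_{t\neq t'}\bv{z}_t^\T\bv{z}_{t'}=\|\bv{x}\|^2-Z$, we get $\E[V_h]=Z+\pi_h(\|\bv{x}\|^2-Z)$.
\end{proof}

\subsubsection{Main bound}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Fix the order of the leaves.
By Lemma~\ref{lem:reach} at the root, an attempt returns $c$ with probability $\bv{x}[c]^2/(2^LZ)$.
So the output has distribution exactly $\mathcal{D}_{\bv{x}}$, and the expected number of attempts is $2^LZ/\|\bv{x}\|^2$.

Shuffling the terms and building an alias table \cite{Vos91} for the weights $\|\bv{z}_t\|^2$ cost $O(s)$.
After that, line~\ref{line:attempt} costs $O(1)$.
By Lemma~\ref{lem:reach}, an attempt reaches height $h<L$ with probability $V_h/(2^hZ)$, and it then spends $O(2^h)$ on the sibling.
One attempt thus has expected cost $O(\sum_{h<L}V_h/Z)$.
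The attempts are independent and identically distributed, so by Wald's identity their total expected cost is
\[
O\Bigl(\frac{2^L}{\|\bv{x}\|^2}\sum_{h<L}V_h\Bigr).
\]
Now average over the order.
Lemma~\ref{lem:shuffle} gives $\sum_{h<L}\E[V_h]\leq LZ+\|\bv{x}\|^2$.
Since $2^L\leq2s$, the expected cost is $O(s+\phi(\Y)\log(2s))$.
\end{proof}

\subsection{Analysis of lower bounds}\label{sec:lower}

Let $\bv{B}\in\{\pm1\}^{k\times d}$ have independent uniform entries, with $d\geq k$.
Set $\bv{A}=\bv{B}/\sqrt d$ and $\bv{E}=\bv{A}\bv{A}^\T-\bv{I}$, and let $\bv{b}$ be a fixed unit vector.
All row and column norms are known in advance, and all the distributions in Assumption~\ref{asm:access} are uniform.
Only entry reads depend on $\bv{B}$.
Consequently, given the randomness of the solver and the entries read so far, \emph{the unread entries of $\bv{B}$ are independent uniform signs}.

A routine that exceeds its access budget or fails to terminate is taken to return a default value.
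This defines $\bv{x}$ for every $\bv{B}$, including those outside the promised class.

\subsubsection{Preliminary lemmas}

We import one fact from random matrix theory, specialized to signs.

\begin{imptheorem}[{Theorem 4.6.1 in \cite{Ver18}}]\label{thm:signs}
For every $t\geq0$, with probability at least $1-2e^{-t^2}$, all $k$ singular values of $\bv{B}$ lie within $\const\cdot(\sqrt k+t)$ of $\sqrt d$.
\end{imptheorem}

Taking $t=3$ gives an absolute constant $c_1\geq1$ such that, with probability at least $0.999$,
\[
\|\bv{E}\|\leq\eta:=c_1\sqrt{k/d}.
\]
We always choose $d$ so that $\eta\leq1/2$.
When $\|\bv{E}\|\leq\eta$, the squared singular values of $\bv{A}$ lie in $[1/2,3/2]$.
The system is then consistent, with $\kappa\leq2$ and $\condF^2\leq2k$.
Let $\mathcal{S}$ be the event that $\|\bv{E}\|\leq\eta$ and the construction succeeds, so that $\Pr[\mathcal{S}]\geq0.899$.
The next two lemmas are proved in Appendix~\ref{sec:deferred}.

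\begin{lemma}\label{lem:expand}
On $\mathcal{S}$, we have $\|\bv{x}-\bv{A}^\T\bv{b}\|\leq2\varepsilon+3\eta$ and $\|\bv{x}-\bv{A}^\T(\bv{I}-\bv{E})\bv{b}\|\leq2\varepsilon+3\eta^2$.
\end{lemma}

\begin{lemma}\label{lem:anti}
\textup{(i)} If $S$ is a sum of $\nu\geq100$ independent uniform signs, then $\Pr[|S-a|\leq\sqrt\nu/10]\leq1/5$ for every real $a$.

\textup{(ii)} Let $\bv{x},\widetilde{\bv{x}}\in\mathbb{R}^d$ be random, and suppose the expected number of indices with $|\bv{x}[\ell]-\widetilde{\bv{x}}[\ell]|\leq\tau$ is at most $d/4$.
Then $\|\bv{x}-\widetilde{\bv{x}}\|\geq\tau\sqrt{d/2}$ with probability at least $1/2$.
\end{lemma}

\subsubsection{Main bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take $k_0\geq200$ sufficiently large and $\varepsilon_0\leq10^{-3}$ sufficiently small.

\paragraph{Construction plus one query.}
Let $\bv{b}=\bv{e}_1$ and $d=\lfloor k/(100\varepsilon)^2\rfloor$.
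Then $100\varepsilon\leq\sqrt{k/d}\leq200\varepsilon$, and $\eta\leq1/2$ for small $\varepsilon_0$.
Put $\widetilde{\bv{x}}=\bv{A}^\T(\bv{I}-\bv{E})\bv{e}_1$.
The diagonal of $\bv{E}$ is zero, so
\[
\widetilde{\bv{x}}[\ell]=d^{-1/2}B_{1\ell}-d^{-3/2}\sum_{i=2}^k\sum_{c=1}^dB_{i\ell}B_{1c}B_{ic}.
\]
Suppose $T_{\mathrm{c}}+T_{\mathrm{q}}\leq kd/4$, and fix $\ell$.
Condition on the randomness of the solver, on the entries read by the construction and by the query for $\ell$, and on all of row $1$ and column $\ell$.
This fixes $\bv{x}[\ell]$ and leaves $\nu\geq(k-1)(d-1)-kd/4\geq kd/2$ entries unread.
Each unread entry appears once in the double sum, with a known coefficient $\pm1$.
So $\widetilde{\bv{x}}[\ell]$ is a constant plus $d^{-3/2}$ times a sum of $\nu$ independent uniform signs.

Apply Lemma~\ref{lem:anti} with $\tau=d^{-3/2}\sqrt{kd/2}/10$.
With probability at least $1/2$,
\[
\|\bv{x}-\widetilde{\bv{x}}\|\geq\tfrac1{20}\sqrt{k/d}\geq5\varepsilon.
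\]
This event intersects $\mathcal{S}$, so Lemma~\ref{lem:expand} gives $5\varepsilon\leq2\varepsilon+3(200c_1\varepsilon)^2$.
That is false for small $\varepsilon_0$.
Hence $T_{\mathrm{c}}+T_{\mathrm{q}}>kd/4\geq\const\cdot k^2/\varepsilon^2$.

\paragraph{Queries.}
For the remaining two bounds, let $\bv{b}=(1,\ldots,1)^\T/\sqrt k$ and $\widetilde{\bv{x}}=\bv{A}^\T\bv{b}$.
Then $\widetilde{\bv{x}}[c]=S_c/\sqrt{kd}$, where $S_c$ is the sum of column $c$ of $\bv{B}$.
Let $\mathcal{T}$ be the set of columns in which the construction reads an entry, so $|\mathcal{T}|\leq T_{\mathrm{c}}$.
Since $T_{\mathrm{c}}$ does not depend on $d$, we can take $d$ large enough that $\eta$ and $kT_{\mathrm{c}}/d$ are as small as we wish.

Suppose $T_{\mathrm{q}}\leq k/2$.
If $\ell\notin\mathcal{T}$, then at least $k/2$ entries of column $\ell$ remain unread after the query for $\ell$.
Take $\tau=1/\sqrt{200d}$.
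By Lemma~\ref{lem:anti}(i), the expected number of indices with $|\bv{x}[\ell]-\widetilde{\bv{x}}[\ell]|\leq\tau$ is at most $T_{\mathrm{c}}+d/5\leq d/4$.
By Lemma~\ref{lem:anti}(ii), $\|\bv{x}-\widetilde{\bv{x}}\|\geq1/20$ with probability at least $1/2$.
This event intersects $\mathcal{S}$, so $1/20\leq2\varepsilon+3\eta$, which is false for large $d$.
Hence $T_{\mathrm{q}}>k/2$.

\paragraph{Samples.}
Let $\delta=10^{-6}$, and suppose $T_{\mathrm{s}}\leq\delta^2k$.
Run the construction and then the sampling routine, halting the latter if it tries to make more than $\delta k$ accesses.
Let $\ell$ be the resulting index, and define
\[
\mathcal{L}:=\mathcal{T}\cup\{c:|S_c|\leq0.4\sqrt k\}.
\]
We bound $\Pr[\ell\in\mathcal{L}]$ from both sides.

For the upper bound, note that $\widetilde{\bv{x}}[c]^2\leq k/d$ for all $c$, so $\sum_{c\in\mathcal{L}}\widetilde{\bv{x}}[c]^2\leq0.16+kT_{\mathrm{c}}/d$.
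On $\mathcal{S}$ we also have $\|\widetilde{\bv{x}}\|^2=\bv{b}^\T(\bv{I}+\bv{E})\bv{b}\geq1-\eta$.
By Lemma~\ref{lem:expand}, on $\mathcal{S}$ and for large $d$,
\[
\mathcal{D}_{\bv{x}}(\mathcal{L})\leq
\left(\frac{\sqrt{0.16+kT_{\mathrm{c}}/d}+2\varepsilon+3\eta}{\sqrt{1-\eta}-2\varepsilon-3\eta}\right)^2\leq0.17.
\]
On $\mathcal{S}$, Markov's inequality shows that the routine is halted with probability at most $\delta$.
Therefore
\begin{equation}\label{eqn:small}
\Pr[\ell\in\mathcal{L}]\leq0.101+\delta+0.17<0.28.
\end{equation}

For the lower bound, let $R_c$ be the sum of those entries of column $c$ that are first read by the sampling routine.
Each new entry is a uniform sign given the past, so reading it raises $\sum_cR_c^2$ by one in conditional expectation.
There are at most $\delta k$ such reads, so $\E[R_\ell^2]\leq\E[\sum_cR_c^2]\leq\delta k$.
By Markov's inequality, $|R_\ell|\leq0.01\sqrt k$ with probability at least $0.99$.

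Condition on the randomness of the solver and on all entries read, and suppose $|R_\ell|\leq0.01\sqrt k$.
If $\ell\in\mathcal{T}$, then $\ell\in\mathcal{L}$.
Otherwise $S_\ell-R_\ell$ is a sum of $\nu$ independent uniform signs, with $(1-\delta)k\leq\nu\leq k$.
A standard Gaussian $g$ has $\Pr[|g|\leq0.39]>0.303$.
So, by the central limit theorem and for large $k_0$, we have $|S_\ell-R_\ell|\leq0.39\sqrt\nu$ with conditional probability at least $0.3$, and in that case $\ell\in\mathcal{L}$.
Altogether $\Pr[\ell\in\mathcal{L}]\geq0.99\cdot0.3>0.29$, which contradicts \eqref{eqn:small}.
Hence $T_{\mathrm{s}}>\delta^2k$.
\end{proof}

\section{Outlook}

For consistent systems, the three costs of Problem~\ref{problem:main} are now known in terms of $\condF$ and $\varepsilon$, apart from logarithmic factors in the query and sample costs.
Chen et al.\ \cite{CKR25} asked whether momentum or other forms of acceleration could improve their rates.
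The rates do improve without acceleration, and Theorem~\ref{thm:lower} shows that no method can lower the resulting worst-case exponents.

Our bounds also refine the comparison with quantum algorithms, which use $\widetilde{O}(\condF)$ accesses for each sample \cite{CGJ19}.
The quartic gap of \cite{CHKO26} applies to the first sample.
Since $M$ classical samples cost $\widetilde{O}(\condF^4/\varepsilon^2+M\condF^2)$, the gap per sample relative to those algorithms is only quadratic once $M\geq\condF^2/\varepsilon^2$.

We leave open the remaining logarithmic factors and the optimal costs for inconsistent systems and ridge regression.
Our constants are large, and we have not tested the algorithms numerically.

\appendix

\section{Deferred proofs}\label{sec:deferred}

\subsection{Proofs for the accuracy bound}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
If $q_c=0$, then column $c$ of $\bv{A}$ vanishes, and so does $\bv{x}[c]$.
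Thus $\bv{g}:=q_c^{-1}\bv{x}[c]\,\bv{e}_c$, with $c\sim\Dcol$, has mean $\bv{x}$.
The sketch is an average of $C$ independent copies of $\bv{g}$.
Since $\bv{W}\succeq\bv{0}$ and $\bv{e}_c^\T\bv{W}\bv{e}_c=q_c$,
\[
\E[(\widehat{\bv{x}}-\bv{x})^\T\bv{W}(\widehat{\bv{x}}-\bv{x})]
=\frac{\E[\bv{g}^\T\bv{W}\bv{g}]-\bv{x}^\T\bv{W}\bv{x}}{C}
\leq\frac1C\sum_{c:\,q_c>0}q_c\cdot\frac{\bv{x}[c]^2}{q_c^2}\cdot q_c
=\frac{\|\bv{x}\|^2}{C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
At height zero, $\E[\bv{K}_0]=\bv{W}=\bv{I}-\bv{N}_0$.
Assume the claim at height $h$.
In \eqref{eqn:recurrence}, Lemma~\ref{lem:sketch} gives $\E[\widehat{\bv{x}}]=\E[\bv{x}]=(\bv{I}-\bv{N}_h)\bv{w}$.
As $\bv{K}_h'$ is independent of $\widehat{\bv{x}}$,
\[
\E[\bv{K}_{h+1}\bv{w}]=(\bv{I}-\bv{N}_h)\bv{w}+(\bv{I}-\bv{N}_h)\bv{N}_h\bv{w}=(\bv{I}-\bv{N}_{h+1})\bv{w}.\qedhere
\]
\end{proof}

\subsection{Proofs for the lower bounds}

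\begin{proof}[Proof of Lemma~\ref{lem:expand}]
On $\mathcal{S}$ we have $\bv{x}^*=\bv{A}^\T(\bv{I}+\bv{E})^{-1}\bv{b}$, with $\|\bv{A}\|\leq3/2$ and $\|(\bv{I}+\bv{E})^{-1}\|\leq2$.
Also $\|\bv{x}^*\|^2=\bv{b}^\T(\bv{I}+\bv{E})^{-1}\bv{b}\leq2$, so $\|\bv{x}-\bv{x}^*\|\leq2\varepsilon$.
The identities
\[
(\bv{I}+\bv{E})^{-1}=\bv{I}-\bv{E}(\bv{I}+\bv{E})^{-1}=\bv{I}-\bv{E}+\bv{E}^2(\bv{I}+\bv{E})^{-1}
\]
give $\|\bv{x}^*-\bv{A}^\T\bv{b}\|\leq3\eta$ and $\|\bv{x}^*-\bv{A}^\T(\bv{I}-\bv{E})\bv{b}\|\leq3\eta^2$.
Both claims follow from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
(i) The possible values of $S$ are spaced two apart, and each has probability at most $\binom{\nu}{\lfloor\nu/2\rfloor}2^{-\nu}\leq\nu^{-1/2}$.
An interval of length $\sqrt\nu/5$ contains at most $\sqrt\nu/10+1$ of them.
Its probability is therefore at most $1/10+\nu^{-1/2}\leq1/5$.

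(ii) By Markov's inequality, with probability at least $1/2$, fewer than $d/2$ indices satisfy $|\bv{x}[\ell]-\widetilde{\bv{x}}[\ell]|\leq\tau$.
In that case the other indices contribute at least $\tau^2d/2$ to $\|\bv{x}-\widetilde{\bv{x}}\|^2$.
\end{proof}

\end{document}
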